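# SHARP VALIDATION OF HOMOLOGY COMPUTATIONS FOR NODAL DOMAINS IN ARBITRARY DIMENSION

Claude

*Autonomous unpublished manuscript*

The homology of the nodal domains of a function on a cube is usually computed from its signs on a grid with $M$ subdivisions per side. For random fields in one and two dimensions, Mischaikow and Wanner bounded the probability of an incorrect result by $O(M^{-2})$. We prove such a bound in every dimension, with an explicit constant and for the homotopy type. We also show that it is optimal: for nondegenerate Gaussian fields, $M^2$ times the error probability converges to a positive constant. For random trigonometric polynomials of degree $N$ in $d$ variables, the error probability is of exact order $\min\{1,N^{d+2}/M^2\}$, and it tends to one below the threshold $M\asymp N^{1+d/2}$. For $d=1$ this confirms a conjecture of Mischaikow and Wanner.

**1. Introduction.** Spatial patterns, such as the microstructure of an alloy, are often described by the Betti numbers of the regions where a function is positive or negative. In simulations and experiments this function is known only on a grid, so the Betti numbers that are reported belong to a union of voxels. One would like to know how often they differ from the true ones, particularly in three dimensions. We use the following model, in which $|\cdot|$ denotes the maximum norm of a vector and the induced norm of a matrix.

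DEFINITION 1.1 (*Cubical approximation*). Let $G=[0,L]^d$, let $u:G\to\mathbb R$ be continuous, and let $N^\pm=\{x\in G:\pm u(x)\ge0\}$ be its *nodal domains*. For $M\in\mathbb N$ put $h=L/M$ and $\Gamma=G\cap h\mathbb Z^d$. The *cubical approximations* of $N^\pm$ are
$$Q^\pm=\bigcup\{V_z: z\in\Gamma,\ \pm u(z)\ge0\},\qquad V_z=\{x\in G:|x-z|\le h/2\}.$$

Up to a coordinatewise homeomorphism, these are the sets of [11]. For a random field $u$ over a complete probability space, let $\mathcal E_M$ be the event that $H_*(N^+)\not\cong H_*(Q^+)$ or $H_*(N^-)\not\cong H_*(Q^-)$, with integer coefficients. Mischaikow and Wanner [11] posed the following problem.

(P) *Obtain sharp estimates for $\mathbb P(\mathcal E_M)$.*

They proved bounds of order $M^{-2}$ for $d=1$ and $d=2$ by excluding certain sign patterns on dyadic subintervals and subsquares. For random trigonometric polynomials of degree $N$, their bounds show that $M\gg N^{3/2}$ and $M\gg N^2$, respectively, suffice, and they conjectured that the first scale is the true one. In [12] they treated nonhomogeneous processes on an interval and gave numerical evidence of sharpness; see also [6]. They also expressed the belief there that higher dimensions can be handled if the combinatorial difficulties are overcome.

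For stationary Gaussian fields on a large square, discretization estimates were obtained by Beffara and Gayet [2] and improved by Beliaev and Muirhead [4], who recover the nodal set up to homeomorphism when $h=o(L^{-1-\varepsilon})$. On the line, Feng, Götze and Yao [8] found the limit law of the smallest gaps between zeros, which have order $L^{-1/2}$. We know of no earlier sharp estimate for $d\ge3$, and of no matching lower bound for $d\ge2$.

To state our results, let $F$ be a closed face of $G$. Here $G$ itself and its corners count as faces. We write $k=\dim F$, denote the set of coordinates which vary on $F$ by $I(F)$, and put
$$\nabla_Fu=(\partial_iu)_{i\in I(F)},\qquad J_Fu=(u,\nabla_Fu),\qquad K_r(x)=\max_{y\in G,\ |y-x|\le r}|D^2u(y)|.$$
In place of the hypotheses on sign patterns in [11], we assume a weighted density bound.

(A) There is a constant $\mathcal C_0$ such that for every face $F$, every $x\in F$ and every Borel set $B\subset\mathbb R^{k+1}$,
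$$\mathbb E\big[(1+K_1(x))^{k+2};\,J_Fu(x)\in B\big]\le\mathcal C_0\operatorname{vol}(B).$$

THEOREM 1.2 (Estimate in all dimensions). *Let $u$ be a random field on $[0,L]^d$ which has $C^2$ paths and satisfies* (A), *and let $M\ge L$. Outside an event of probability at most*
$$\frac{12\,d\,\mathcal C_0\,L^3(2+4L)^{d-1}}{M^2},\tag{1}$$
*the sets $N^+$ and $N^-$ are homotopy equivalent to $Q^+$ and $Q^-$, respectively. Assumption* (A) *holds for every Gaussian field with $C^2$ paths for which $(u(x),\nabla u(x))$ is nondegenerate at each $x\in G$.*

We do not aim at homeomorphisms, since in three dimensions the boundary of a voxel approximation can fail to be a manifold on arbitrarily fine grids [15].

The numerical factor in (1) is not optimized. The exact asymptotic constant can be identified under the following assumptions on a Gaussian field, which need not be centered or stationary.

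(G1) For each $x\in G$, the vector $(\partial^\alpha u(x))$ of derivatives of order at most two is nondegenerate.

(G2) The vector $(u(x),\nabla u(x),u(y),\nabla u(y))$ is nondegenerate for all $x\ne y$ in $G$. Alternatively, $u$ is the restriction of an $L\mathbb Z^d$-periodic $C^2$ field, and this vector is nondegenerate whenever $x-y\notin L\mathbb Z^d$.

THEOREM 1.3 (Precise asymptotics). *Let $u$ be a Gaussian field on $[0,L]^d$ which has $C^2$ paths and satisfies* (G1) *and* (G2). *Then the limit*
$$\kappa=\lim_{M\to\infty}M^2\,\mathbb P(\mathcal E_M)$$
*exists, lies in $(0,\infty)$, and is given by formula* (7) *below. If $d=1$ and $p_x$ is the density of $(u(x),u'(x))$, then*
$$\kappa=\frac{L^2}{24}\int_0^Lp_x(0)\,\mathbb E\big[u''(x)^2\mid u(x)=u'(x)=0\big]\,dx.\tag{2}$$

For the Fourier series of [11], Theorem 2.7, and in the notation used there, (2) equals $\pi^2(A_0A_2-A_1^2)/(6A_0^{3/2}A_1^{1/2})$. Thus, under (G2), even the constant in that theorem is exact.

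Our last result lets the field vary with $M$. The *random trigonometric polynomial* of degree $N$ on $[0,2\pi]^d$ is
$$u(x)=\sum_{n\in\{1,\dots,N\}^d}\ \sum_{\sigma\in\{\cos,\sin\}^d}g_{n,\sigma}\prod_{i=1}^d\sigma_i(n_ix_i),\tag{3}$$
with independent standard Gaussian coefficients. For $d\le2$ this is the model of [11].

THEOREM 1.4 (The threshold). *For each $d\ge1$ there are constants $c,C,N_0>0$ such that the field* (3) *satisfies*
$$c\min\Big\{1,\frac{N^{d+2}}{M^2}\Big\}\le\mathbb P(\mathcal E_M)\le C\,\frac{N^{d+2}}{M^2}\qquad\text{for all }N\ge N_0,\ M\ge1.$$
*Moreover, $\mathbb P(\mathcal E_M)\to1$ as $N^{d+2}/M^2\to\infty$. The lower bound and this limit hold already for the event $\beta_0(N^+)\ne\beta_0(Q^+)$.*

*The same statements, with $L$ in place of $N$, hold for the restriction to $[0,L]^d$ of a fixed centered stationary Gaussian field whose spectral density has all moments and is bounded away from zero on some ball. The constants then depend on the field.*

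Hence the computation is correct with probability tending to one if and only if $M/N^{1+d/2}\to\infty$. This proves the conjecture of [11], shows that the scale $N^2$ is optimal in the plane, and gives the scale $N^{5/2}$ in space. For stationary fields, the necessary and sufficient condition is $h=o(L^{-d/2})$. We do not obtain a closed form for $\kappa$ when $d\ge2$, nor the limit of $\mathbb P(\mathcal E_M)$ when $M/N^{1+d/2}$ tends to a positive constant.

The three theorems are proved in Sections 2, 3 and 4. Section 5 contains the probabilistic estimates which they share.

**2. The estimate in arbitrary dimension.** We first give a deterministic criterion for correctness, and then estimate the probability that it fails.

2.1. *Admissibility and homology validation.* Certifying topology through nonvanishing partial derivatives is a familiar idea [7, 14]. The following definition is a variant of the condition of Jaquette and Kramár [10], who validate, in any dimension, the homology of the complex of cells contained in a sublevel set. For $z\in\Gamma$ let $S_z=\{x\in G:|x-z|\le h\}$.

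DEFINITION 2.1 (*Admissible pairs*). Let $u\in C^2(G)$, let $F$ be a face and let $z\in\Gamma\cap F$. The pair $(F,z)$ is *admissible* if $u$ has no zero on $S_z\cap F$, or if $\partial_iu$ has no zero on $S_z$ for some $i\in I(F)$.

No enumeration of sign patterns will be needed, because a single semiflow preserves both $N^+$ and $Q^+$.

PROPOSITION 2.2 (*Validation criterion*). *If all pairs are admissible, then the inclusions of $N^+\cap Q^+$ into $N^+$ and into $Q^+$ are homotopy equivalences. The same holds for $N^-$ and $Q^-$.*

PROOF. By symmetry we treat only the positive sets. Let $\varphi_z(x)=\prod_i\max\{0,1-|x_i-z_i|/h\}$, and let $a_i^\pm$ be the sum of $\varphi_z$ over all $z\in\Gamma$ for which $\pm\partial_iu>0$ on $S_z$. Define a Lipschitz vector field by
$$\Xi_i(x)=(L-x_i)\,a_i^+(x)-x_i\,a_i^-(x).$$
It never points out of $G$, so it generates a semiflow $\Phi_t$ on $G$. If $a_i^\pm(x)>0$, then $\pm\partial_iu(x)>0$. Hence $a_i^+(x)$ and $a_i^-(x)$ are never both positive, and $\Xi\cdot\nabla u>0$ wherever $\Xi\ne0$. In particular, $N^+$ is forward invariant.

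Next we show that $Q^+$ is forward invariant. The set $\Gamma(x)=\{z\in\Gamma:x\in V_z\}$ is a product of sets with one or two elements, and $x\in Q^+$ if and only if $\max_{\Gamma(x)}u\ge0$. Note that $x\in S_z$ implies $\Gamma(x)\subset S_z$.

Let $x\in Q^+$, and let $t>0$ be so small that the orbit segment from $x$ to $x'=\Phi_t(x)$ meets only those sets $S_z$ and $V_z$ which contain $x$. Then $\Gamma(x')$ is obtained from $\Gamma(x)$ as follows: in each coordinate with two values and with $x_i'\ne x_i$, one keeps the value toward which $x_i$ has moved. If $x_i'>x_i$, then $a_i^+$ is positive somewhere on the segment. So $\partial_iu>0$ on a box $S_z$ which contains $x$, and therefore contains $\Gamma(x)$. The case $x_i'<x_i$ is symmetric. Consequently $\max_{\Gamma(x')}u=\max_{\Gamma(x)}u$, and $x'\in Q^+$. Since $Q^+$ is closed, it is forward invariant.

Now suppose $\Xi(x)=0$, and let $F$ be the face which contains $x$ in its relative interior. Then $\Gamma(x)\subset F$, and $a_i^\pm(x)=0$ for $i\in I(F)$. Choose $z\in\Gamma(x)$. Since $\varphi_z(x)>0$, each $\partial_iu$ with $i\in I(F)$ has a zero on $S_z$. By admissibility, $u$ has a constant strict sign on $S_z\cap F\supset\Gamma(x)\cup\{x\}$. Thus $x$ has an open neighborhood in $G$ which is either contained in $N^+\cap Q^+$ or disjoint from $N^+\cup Q^+$.

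Let $O$ be the union of these neighborhoods. On the compact set $G\setminus O$, the function $\Xi\cdot\nabla u$ is bounded away from zero. As $u$ is bounded, there is a time $T$ by which every orbit has met $O$. Forward invariance now gives $\Phi_T(N^+\cup Q^+)\subset N^+\cap Q^+$. The homotopy $(\Phi_t)_{0\le t\le T}$ preserves $N^+$, $Q^+$ and their intersection, so $\Phi_T$ is a homotopy inverse of both inclusions. $\square$

2.2. *The probability of admissibility.* For $k\ge1$, equip $\mathbb R\times\mathbb R^k$ with the norm $\|(a,g)\|=\max\{2|a|/(3k),|g|\}$. Its unit ball has volume $3k2^k$. We call a pair $(F,z)$ with $k\ge1$ and $z\in\Gamma\cap F$ *suspect* if
$$\big\|\big(h^{-2}u(z),\,h^{-1}\nabla_Fu(z)\big)\big\|\le K_h(z).$$

LEMMA 2.3. *If $(F,z)$ is not admissible, then either it is suspect, or $F$ is a corner and $u(z)=0$.*

PROOF. The case of a corner is clear. Otherwise, each $\partial_iu$ with $i\in I(F)$ vanishes somewhere on $S_z$, so $|\nabla_Fu(z)|\le K_h(z)h$. Since $u$ vanishes somewhere on $S_z\cap F$, Taylor's formula gives $|u(z)|\le kK_h(z)h^2+\frac k2K_h(z)h^2$. $\square$

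PROOF OF THEOREM 1.2. By (A), almost surely $u$ does not vanish at a corner. Since $h\le1$, Lemma 5.1 shows that a given pair is suspect with probability at most $3k2^k\mathcal C_0h^{k+2}$. There are $\binom dk2^{d-k}$ faces of dimension $k$, each with $(M+1)^k\le(2L/h)^k$ grid points. Hence the probability that some pair is suspect is at most
$$3\mathcal C_0h^2\sum_{k=1}^dk\binom dk2^{d-k}(4L)^k=12\,d\,\mathcal C_0L(2+4L)^{d-1}h^2.$$
Lemma 2.3 and Proposition 2.2 now give (1). The assertion about Gaussian fields follows from Lemma 5.2 and the compactness of $G$. $\square$

**3. Precise asymptotics.** To leading order, an error is caused by a critical point of $u$ on some face whose critical value is of size $h^2$. We show that the outcome of the computation has a limit near such a point, and then integrate over all possibilities.

3.1. *The local model.* We write $N^+(w)$ and $Q^+(w)$ for the sets belonging to $w\in C^2(G)$. A pair $(F,x)$ with $x\in F$ is *singular* for $w$ if $J_Fw(x)=0$.

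We use the standard isotopy lemma: if none of the functions $w_t=(1-t)w_0+tw_1$, $0\le t\le1$, has a singular pair, then an isotopy of $G$ carries $N^+(w_0)$ to $N^+(w_t)$. It is obtained by patching the local vector fields $-(\partial_tw_t/\partial_iw_t)e_i$, with $i\in I(F)$, near the zero set. If in addition $w_0\le w_1$, it follows that the inclusion $N^+(w_0)\subset N^+(w_1)$ is a homotopy equivalence.

DEFINITION 3.1 (*Simple degeneracy*). Let $x$ lie in the relative interior of a face $F$ with $k\ge1$. A function $v\in C^2(G)$ has a *simple degeneracy* at $(F,x)$ if the following hold:

(a) $(F,x)$ is the only singular pair of $v$;

(b) the Hessian $H$ of $v|_F$ at $x$ is invertible;

(c) $\nabla v(x)\cdot y\ne0$ for every $y\in\mathbb Z^d$ which is not parallel to $F$.

We identify the directions parallel to $F$ with $\mathbb R^k$ and consider the polynomials
$$q(y)=\tau+\tfrac12(y-\theta)^tH(y-\theta),\qquad\tau\in\mathbb R,\ \theta\in\mathbb R^k.\tag{4}$$
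We call $q$ *generic* if $\tau\ne0$ and $q$ has no zero in $\mathbb Z^k$.

PROPOSITION 3.2. *Let $v$ have a simple degeneracy at $(F,x)$, and let $q$ be generic. There is a number $e(v,q)\in\{0,1\}$ with the following property. Suppose that along a sequence $M\to\infty$ we have functions $u_M\to v$ in $C^2(G)$ and points $z_M\in\Gamma\cap F$ with $z_M\to x$, such that*
$$h^{-2}u_M(z_M+hy)\to q(y)\qquad\text{in }C^1_{\rm loc}(\mathbb R^k).$$
*Then, for large $M$, the homology computation for $u_M$ is incorrect if and only if $e(v,q)=1$. The number $e(v,q)$ is unchanged when $\theta$ is translated by an element of $\mathbb Z^k$.*

PROOF. We show that, for large $M$, the isomorphism types of $H_*(N^+(u_M))$ and $H_*(Q^+(u_M))$ depend only on $v$ and $q$. The same then holds for the negative sets. The last assertion follows by translating $z_M$ along the grid.

*Step 1: Comparison functions.* By (a), (b) and compactness, there is an $\eta>0$ such that $v+c$ has no singular pair for $0<|c|\le\eta$. Put $X_0=N^+(v-\eta)$ and $Z_0=N^+(v+\eta)$. We apply Morse theory on the cube [9] to a smooth $C^2$-approximation of $v$. If all inward coordinate derivatives of $v$ normal to $F$ are negative at $x$, then $Z_0$ arises from $X_0$, up to homotopy, by attaching one cell. Otherwise $X_0\subset Z_0$ is a homotopy equivalence. Thus
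$$H_*(Z_0,X_0)\ \text{is either zero, or }\mathbb Z\text{ in a single degree.}\tag{5}$$

Let $\chi:\mathbb R^d\to[0,1]$ be smooth, with $\chi(y)=1$ for $|y|\le1$ and $\chi(y)=0$ for $|y|\ge2$. For constants $A\ge1$ and $A'\in[A,2A]$ to be chosen, put
$$b_M(y)=A'h^2\chi\big((y-z_M)/(Ah)\big).$$
Then $|\nabla b_M|\le Ch$ and $|D^2b_M|\le C$. In this proof, $C$ depends on $v$ and $q$ but not on $A$, and $M$ is taken large after $A$ is fixed.

Consider $w=u_M\pm(c+tb_M)$ with $c\in[0,\eta]$ and $t\in[0,1]$. Let $(F',y)$ be a pair which is singular, suspect or not admissible for $w$. By Lemma 2.3, $|w(y)|\le Ch^2$ and $|\nabla_{F'}w(y)|\le Ch$. Every limit of such pairs is singular for some $v+c'$ with $|c'|\le\eta$, and hence equals $(F,x)$. So $F'=F$ for large $M$, and $y\to x$, uniformly in $c$ and $t$. The gradients $\nabla_Fu_M$ at $y$ and at $z_M$ are both bounded by $Ch$, and the Hessian of $u_M|_F$ between these points is close to $H$. Therefore
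$$|y-z_M|\le Ch,\qquad|u_M(y)|\le Ch^2,\qquad|w(y)|\le Ch^2.\tag{6}$$
Fix $A>2C$. Then $b_M=A'h^2$ near $y$, and (6) forces $c+tA'h^2<Ah^2$. We draw three conclusions.

- All pairs are admissible for $u_M\pm b_M$.
- No convex combination of $u_M\pm b_M$ and $u_M\pm\eta/2$ has a singular pair. By the choice of $\eta$, the same is true of $u_M\pm\eta/2$ and $v\pm\eta$.
- No function $u_M+t\operatorname{sign}(\tau)b_M$ has a singular pair. Indeed, $y$ would be a critical point of $u_M|_F$, so that $u_M(y)=(\tau+o(1))h^2$, and the function could not vanish there.

Let $X\subset Y\subset Z$ be the sets $Q^+$ of $u_M-b_M$, $u_M$ and $u_M+b_M$. By Proposition 2.2 and the isotopy lemma, $(Z,X)$ is joined to $(Z_0,X_0)$ by a chain of inclusions of pairs, each of which is a homotopy equivalence on both members. Moreover, $N^+(u_M)\simeq Z_0$ if $\tau>0$, and $N^+(u_M)\simeq X_0$ if $\tau<0$.

*Step 2: The cubical set.* Let $t\in\{0,\pm1\}$, and let $y\in\mathbb Z^d$ satisfy $|y|\le2A+1$ and $z_M+hy\in G$. If $y$ is parallel to $F$, then
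$$h^{-2}(u_M+tb_M)(z_M+hy)\to q(y)+tA'\chi(y/A).$$
We choose $A'$ so that none of these finitely many limits vanishes. If $y$ is not parallel to $F$, then $h^{-1}(u_M+tb_M)(z_M+hy)\to\nabla v(x)\cdot y\ne0$. Hence all these signs are eventually determined by $v$ and $q$. The three functions agree outside the support of $b_M$. It follows that the inclusion of relative cellular chain complexes
$$\iota:C_*(Y,X)\to C_*(Z,X)$$
is eventually determined by $v$ and $q$.

Up to a degree shift, $C_*(Y)$ is the mapping cone of $\partial\circ\iota$, where $\partial:C_*(Z,X)\to C_{*-1}(X)$ is the connecting chain map. By Step 1, chain equivalences identify $\partial$, up to homotopy, with the connecting map of the fixed pair $(Z_0,X_0)$. The equivalence between $C_*(Z,X)$ and $C_*(Z_0,X_0)$ might depend on $M$. By (5), however, it is unique up to homotopy and sign. Neither affects the homology of the cone, so $H_*(Y)$ depends only on $v$ and $q$. $\square$

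REMARK 3.3. If all functions are $L\mathbb Z^d$-periodic, then $(F,x)$ has $2^{d-k}$ translates in $G$, and we require in (a) that these are the only singular pairs. The proposition remains valid, with a copy of $b_M$ placed at each translate of $z_M$. Indeed, $\nabla v$ is the same at all translates of $x$, so by (c) exactly one of them attaches a cell. Hence (5) still holds, and the rest of the proof is unchanged.

3.2. *The limit constant.* Let $p_{F,x}$ be the density of $J_Fu(x)$. Let $\mathbb E_{F,x}$ denote expectation with respect to the field $v$ obtained by conditioning $u$ on $J_Fu(x)=0$. Put $m_F=2^{d-k}$ in the periodic case of (G2), and $m_F=1$ otherwise. With $q$ as in (4), we shall prove that
$$\kappa=L^2\sum_{F:\,k\ge1}\frac1{m_F}\int_Fp_{F,x}(0)\,\mathbb E_{F,x}\Big[|\det H|\int_{\mathbb R}\int_{[0,1]^k}e(v,q)\,d\theta\,d\tau\Big]dx.\tag{7}$$

PROOF OF THEOREM 1.3. For $x$ in the relative interior of $F$, the field $v$ almost surely has a simple degeneracy at $(F,x)$. Indeed, (G1) gives (b) and (c), and (c) excludes other singular pairs at $x$. Singular pairs at other points, apart from periodic translates, are excluded by (G2) and Lemma 5.3.

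Let $\nu$ be the number of suspect pairs. By Section 2, $\nu\ge1$ almost surely on $\mathcal E_M$. Therefore
$$\mathbb P(\mathcal E_M)=\sum_{F:\,k\ge1}\ \sum_{z\in\Gamma\cap F}\mathbb E\,U_{F,z},$$
where $U_{F,z}=1/\nu$ if $\mathcal E_M$ occurs and $(F,z)$ is suspect, and $U_{F,z}=0$ otherwise. Conditioning on $J_Fu(z)$ gives
$$\frac{\mathbb P(\mathcal E_M)}{h^2}=\sum_Fh^k\sum_{z\in\Gamma\cap F}\int p_{F,z}(h^2a,hg)\,\mathbb E\big[U_{F,z}\mid J_Fu(z)=(h^2a,hg)\big]\,da\,dg.\tag{8}$$
By Lemma 5.2 and Markov's inequality, the integrand is at most $C(1+\|(a,g)\|)^{-k-2}$, which is integrable. Up to an error $O(h)$, we may replace $h^k\sum_z$ by an integral over $x\in F$, with $z=z_M$ a grid point nearest to $x$. It thus suffices to find the limit of the integrand for almost every $(x,a,g)$.

The conditioned field in (8) can be realized as
$$u_M=u+\operatorname{Cov}\big(u(\cdot),J_Fu(z_M)\big)\operatorname{Cov}\big(J_Fu(z_M)\big)^{-1}\big((h^2a,hg)-J_Fu(z_M)\big).$$
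It converges almost surely in $C^2(G)$ to a realization of $v$. By Taylor's formula, it satisfies the convergence hypothesis of Proposition 3.2 with $q(y)=a+g\cdot y+\frac12y^tHy$. Define the finite set
$$\Theta(q)=\{y\in\mathbb Z^k:\|(q(y),\nabla q(y))\|\le|D^2v(x)|\}.$$
For given $v$ and almost every $(a,g)$, the polynomial $q$ is generic and equality does not occur in this definition. By (6), all suspect pairs of $u_M$ lie on $F$ within distance $Ch$ of $z_M$, up to periodic translation. Hence eventually $\nu=m_F\#\Theta(q)$, and $(F,z_M)$ is suspect exactly when $0\in\Theta(q)$. By Fubini's theorem and dominated convergence, (8) tends to
$$\sum_F\frac1{m_F}\int_Fp_{F,x}(0)\,\mathbb E_{F,x}\int_{\{0\in\Theta(q)\}}\frac{e(v,q)}{\#\Theta(q)}\,da\,dg\;dx.$$

In the variables of (4) we have $da\,dg=|\det H|\,d\tau\,d\theta$. Both $e(v,q)$ and $\#\Theta(q)$ are $\mathbb Z^k$-periodic in $\theta$, and exactly $\#\Theta(q)$ of the integer translates of $q$ satisfy the constraint in the inner integral. If $\Theta(q)$ is empty, then $e(v,q)=0$ by Section 2. Summing over translates proves (7), and $\kappa<\infty$ by Theorem 1.2.

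To prove positivity, take $F=G$. By (G1), $H$ is negative definite with positive probability. For such $H$, the parameters with $\tau>0$ and $q<0$ on $\mathbb Z^d$ form a set of positive measure. For these parameters, the proof of Proposition 3.2 gives $Y=X\simeq X_0$, whereas $N^+(u_M)\simeq Z_0$ has one more component. Thus $e(v,q)=1$, and $\kappa>0$.

If $d=1$, an error occurs exactly when $q$ has two zeros with no integer between them. This means that $\tau H<0$ and $|\tau|<\frac12|H|\operatorname{dist}(\theta,\mathbb Z)^2$. The inner double integral in (7) is then $|H|/24$, which gives (2). $\square$

**4. Random trigonometric polynomials.** When $N^{d+2}/M^2$ is large, there are many local errors. This alone does not prove that the homology is wrong, because for $d\ge2$ a missed component in one place can be offset by a spurious one elsewhere. We show instead that the law of
$$D=\beta_0(N^+)-\beta_0(Q^+)$$
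is almost invariant under a shift by one. The idea of forcing topological fluctuations by a perturbation which barely changes the law of the field appears in [3, 13].

4.1. *Rescaling.* For the field (3), put $f(x)=N^{-d/2}u(x/N)$ and $L=2\pi N$. For a fixed stationary field, put $f=u$. In both cases $f$ is centered and stationary, and its covariance function $r_L$ has the following properties for large $L$.

(F1) As $L\to\infty$, $r_L$ converges locally uniformly, with all derivatives, to a covariance whose spectral measure has a support with interior points.

(F2) For each $\alpha$, $\sup\{|\partial^\alpha r_L(x)|:R\le|x|\le3L/4\}\to0$ as $R\to\infty$, uniformly in $L$.

(F3) The Cameron–Martin space of $f$ contains an even function $\psi$ of norm at most $C$ with $\psi(0)=1$, whose derivatives of order at most two are bounded by $C(1+|x|)^{-d-1}$ for $|x|\le3L/4$.

For (3) we have $r_L(x)=\prod_iN^{-1}\sum_{n=1}^N\cos(nx_i/N)$. The limiting spectral measure is uniform on $[-1,1]^d$, and (F2) follows by summation by parts. For (F3), take a smooth nonzero $\chi\ge0$ with compact support in $(0,1)$, and normalize the function
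$$\prod_{i=1}^dN^{-1}\sum_{n=1}^N\chi(n/N)\cos(nx_i/N).$$
Its squared Cameron–Martin norm is $(N^{-1}\sum_n\chi(n/N)^2)^d$, and its decay follows from Poisson summation. For a fixed field, (F2) is the Riemann–Lebesgue lemma. In that case $\psi$ is the Fourier transform of a smooth even bump function supported where the spectral density is bounded away from zero.

Let $j(x)$ be the vector of derivatives of $f$ of order at most two at $x$, and let $G'=[L/4,3L/4]^d$. A nonzero exponential polynomial cannot vanish on an open set. Hence, for the limit field in (F1), the vector $(j(x),j(y))$ is nondegenerate whenever $x\ne y$. Together with (F2), Gaussian regression and the Sobolev inequality, this yields two further properties.

(F4) For each $\rho>0$ and all large $L$, the covariance matrix of $(j(x),j(y))$ is at least $\lambda(\rho)I$, with $\lambda(\rho)>0$, for $x\in G'$ and $y\in G$ at Euclidean distance at least $\rho$.

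(F5) The expected $C^3$ norm of $f$ on unit cubes is uniformly bounded. This remains true after conditioning on a value of $j(x)$ in a fixed bounded set.

By Lemma 5.2, assumption (A) holds with $\mathcal C_0$ independent of $L$. So (1) gives the upper bound of Theorem 1.4 when $M\ge L$. For $M<L$ that bound is trivial.

4.2. *Invisible components.* Consider any sequence of pairs $(L,M)$ with $L\to\infty$. All limits below refer to this sequence, and $|\cdot|_2$ denotes the Euclidean norm and the induced matrix norm. Put
$$s=h/\lceil hL^{1/4}\rceil,\qquad\delta=s^2/100.$$
Then $s\to0$ and $\min\{h,L^{-1/4}/2\}\le s\le h$. A *site* is a point of $G'$ which is the center of a cube of the lattice $s\mathbb Z^d$. Since $\Gamma\subset s\mathbb Z^d$, each site has distance at least $s/2$ from $\Gamma$. We let $\rho\to0$ so slowly that (F4) applies, that $s/\rho\to0$, and that $C(\rho)s^2\to0$ for the constants $C(\rho)$ below.

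For a site $x$, let $B_x$ be the closed Euclidean ball of radius $\rho$ about $x$, and let $\psi_x=\psi(\cdot-x)$. Define the events
$$\begin{aligned}E_x^+&=\{\delta\le f(x)\le2\delta,\ \ |\nabla f(x)|_2\le s/16,\ \ |D^2f(x)+I|_2\le1/4\},\\ E_x^-&=\{f+3\delta\psi_x\in E_x^+\},\\ R_x&=\{|D^2f(y)-D^2f(x)|_2\le1/8\text{ for all }y\in B_x\}.\end{aligned}$$
The events $E_x^\pm$ depend only on $j(x)$. Their probabilities $p_\pm$ are of order $s^{d+2}$, and $p_-/p_+\to1$. Let $T^\pm$ be the number of sites for which $E_x^\pm\cap R_x$ occurs, and put
$$\mu=\sum_xp_+\asymp L^ds^2,\qquad\text{so that}\qquad\mu\ge c\min\{L^dh^2,L^{d-1/2}\}.\tag{9}$$

LEMMA 4.1. *We have $\mathbb ET^\pm=(1+o(1))\mu$ and $\mathbb E(T^\pm)^2\le(1+o(1))(\mu+\mu^2)$.*

PROOF. By (F5) and Markov's inequality, $\mathbb P(R_x\mid E_x^\pm)\ge1-C\rho$. This gives the first moment, and the diagonal part of the second.

Let $x\ne y$ be sites. On $E_x^\pm\cap R_x$ we have $D^2f\le-I/2$ on $B_x$. If $y\in B_x$, it follows that $|\nabla f(y)-\nabla f(x)|_2\ge s/2$, which excludes $E_y^\pm$. By (F4), each pair at distance between $\rho$ and $1/\rho$ contributes at most $C(\rho)p_+^2$. Together these pairs contribute at most $C(\rho)s^2\mu=o(\mu)$. For the remaining pairs, (F2) shows that on bounded sets the joint density of $j(x)$ and $j(y)$ is $1+o(1)$ times the product of their densities. They contribute at most $(1+o(1))\mu^2$. $\square$

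LEMMA 4.2. *Uniformly over all sites $x$,*
$$\mathbb P\big\{D(f-3\delta\psi_x)=D(f)-1\ \big|\ E_x^+\big\}\to1.$$

PROOF. Condition on a value of $j(x)$ allowed by $E_x^+$, and put $f_t=f-t\psi_x$ for $0\le t\le3\delta$. We first show that, with probability $1-o(1)$, the event $R_x$ occurs and the following hold for all $t$.

(a) The function $f_t$ has no singular pair outside the interior of $B_x$.

(b) If $z\in\Gamma\setminus B_x$ lies in the relative interior of a face $F$ and $f_t(z)=0$, then $\partial_if_t$ has no zero on $S_z$ for some $i\in I(F)$.

By (F4) and (F5), the lemmas of Section 5 apply to the conditioned field outside the interior of $B_x$, with constants $C(\rho)$. Write $\omega(y)=(1+|y-x|)^{-d-1}$. A singular pair $(F,y)$ of $f_t$ satisfies $|J_Ff(y)|\le C\delta\omega(y)$. Applying Lemma 5.3 on unit cubes and summing, we find that (a) fails with probability at most $C(\rho)\delta$.

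If (b) fails at $z$, then $|f(z)|\le C\delta\omega(z)$. For $h>1$ we use only this inequality, whose probability is at most $C(\rho)\delta\omega(z)$. For $h\le1$ we also have $|\nabla_Ff(z)|\le(K_1(z)+C)h$, and Lemmas 5.1 and 5.2 bound the probability by $C(\rho)\delta\omega(z)h^k$. In both cases the sum over $F$ and $z$ is at most $C(\rho)\delta=o(1)$.

Now assume $R_x$, (a) and (b). On $B_x$ we have $D^2f_t\le-I/2$. With $r=|y-x|_2$, this gives
$$f_t(y)\le2\delta-t+sr/16-r^2/4\qquad\text{for }y\in B_x.$$
For $r\ge s/2$, the right-hand side is at most $s^2/50-s^2/32<0$. So every $f_t$ is negative on $\partial B_x$ and on $\Gamma\cap B_x$. For $t=3\delta$, it is at most $-s^2/100+s^2/256<0$ for all $r$. Thus $N^+(f_{3\delta})$ misses $B_x$, whereas $N^+(f_0)\cap B_x$ is a nonempty convex component. By (a) and the isotopy lemma, the number of components outside $B_x$ does not change. Hence $\beta_0(N^+)$ decreases by exactly one.

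It remains to show that $\beta_0(Q^+(f_t))$ is locally constant in $t$. This number counts the components of the graph on $\{z\in\Gamma:f_t(z)\ge0\}$ in which $z$ and $z'$ are adjacent if $|z-z'|=h$. Fix $t$, and let $P$ and $P'$ be the sets of grid points with $f_t>0$ and $f_t\ge0$. At all nearby times the vertex set lies between $P$ and $P'$. It therefore suffices to show that adding a point $z\in P'\setminus P''$ to a set $P''$ with $P\subset P''\subset P'$ does not change the number of components.

Since $f_t(z)=0$, we have $z\notin B_x$. By (b), there is a vector $\zeta=\pm he_i$ with $z+\zeta\in\Gamma$ along which $f_t$ increases strictly on $S_z$. Thus $z+\zeta\in P$. Let $z'\in P''$ be adjacent to $z$. If $(z'-z)\cdot\zeta\ge0$, then $z'$ is equal or adjacent to $z+\zeta$. Otherwise $z'+\zeta$ lies in $S_z$, hence in $P$, and it is adjacent to both $z'$ and $z+\zeta$. So $z$ has neighbors in exactly one component of $P''$, as required. $\square$

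PROOF OF THEOREM 1.4. The upper bound was proved in Section 4.1. By the Cameron–Martin theorem [5], the law of $f-3\delta\psi_x$ has density $\exp(-3\delta W-\frac92\delta^2\mathbb EW^2)$ with respect to the law of $f$. Here $W$ is centered, is jointly Gaussian with $f$, and has bounded variance by (F3). Given a value of $j(x)$ in a bounded set, $W$ has bounded mean and variance. Hence this density tends to one in $L^1$ conditionally on $E_x^-$. With Lemma 4.2, we obtain
$$\mathbb P(E_x^+,\,D=\ell+1)=\mathbb P(E_x^-,\,D=\ell)+o(p_+),$$
uniformly in $x$ and $\ell\in\mathbb Z$. Since $\mathbb P(R_x\mid E_x^\pm)\to1$, summing over the sites gives
$$\mathbb E[T^+;D=\ell+1]=\mathbb E[T^-;D=\ell]+o(\mu).\tag{10}$$

For $\ell=0$, this implies $\mathbb E[T^++T^-;D\ne0]\ge(1-o(1))\mu$. By the Cauchy–Schwarz inequality and Lemma 4.1,
$$\mathbb P\{D\ne0\}\ge(1-o(1))\,\frac{\mu}{4(1+\mu)}.$$
The sequence of pairs $(L,M)$ was arbitrary, and $L^dh^2=L^{d+2}/M^2$. So (9) gives the asserted lower bound for all large $L$, uniformly in $M$.

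Finally, suppose that $L^{d+2}/M^2\to\infty$. Then $L\to\infty$ and $\mu\to\infty$, and Lemma 4.1 shows that $T^\pm/\mu\to1$ in $L^2$. Now (10) yields
$$\sup_{\ell}\big|\mathbb P\{D=\ell+1\}-\mathbb P\{D=\ell\}\big|\to0.$$
For each fixed $n$, the disjoint events $\{D=0\},\dots,\{D=n-1\}$ therefore have the same probability up to $o(1)$. Hence $\limsup\mathbb P\{D=0\}\le1/n$, and so $\mathbb P\{D=0\}\to0$. $\square$

**5. Probabilistic tools.** The preceding sections needed small-ball estimates in which the radius is random and may depend on the vector itself. We derive them here.

LEMMA 5.1. *Let $J\in\mathbb R^m$ and $K\ge0$ be random, and suppose that $\mathbb E[(1+K)^{m+1};J\in B]\le\mathcal C_0\operatorname{vol}(B)$ for all Borel sets $B$. If $\|\cdot\|$ is any norm whose unit ball has volume $V$, then $\mathbb P\{\|J\|\le K\}\le\mathcal C_0V$.*

PROOF. The probability is at most
$$\mathbb E\Big(\frac{1+K}{1+\|J\|}\Big)^{m+1}\le\mathcal C_0\int_{\mathbb R^m}\frac{dy}{(1+\|y\|)^{m+1}}=\mathcal C_0V\int_0^\infty\frac{mr^{m-1}\,dr}{(1+r)^{m+1}}=\mathcal C_0V.\quad\square$$

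LEMMA 5.2. *Let $u$ be a Gaussian element of $C^2(G)$ with arbitrary mean. Let $J\in\mathbb R^m$ be a continuous linear function of $u$ with covariance at least $\lambda I$, where $\lambda>0$, and with density $p$. Let $K$ be a continuous seminorm with $\mathbb EK(u)\le\Lambda$. Then*
$$p(y)\,\mathbb E\big[(1+K(u))^{m+1}\mid J=y\big]\le C(m,\lambda,\Lambda)\qquad\text{for all }y\in\mathbb R^m.$$

PROOF. Each $L^n$ norm of a seminorm of a centered Gaussian element is bounded by a constant, depending only on $n$, times its mean [5]. Since $K(\mathbb Eu)\le\Lambda$, all moments of $K(u)$ are bounded in terms of $\Lambda$.

Put $\xi=\operatorname{Cov}(J)^{-1/2}(J-\mathbb EJ)$ and $w_i=\mathbb E[\xi_iu]$. Then $\tilde u=u-\sum_i\xi_iw_i$ is independent of $\xi$, and $K(w_i)\le\mathbb E[|\xi_i|K(u)]\le C$. Hence $K(\tilde u)$ has bounded moments, and $K(u)\le K(\tilde u)+C|\xi|_2$. If $\xi$ takes the value corresponding to $y$, the conditional expectation is therefore at most $C(1+|\xi|_2)^{m+1}$. Since $p(y)\le(2\pi\lambda)^{-m/2}e^{-|\xi|_2^2/2}$, the product is bounded. $\square$

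The last estimate is a quantitative form of Bulinskaya's lemma; see [1].

LEMMA 5.3. *Let $u$ be a Gaussian field with $C^2$ paths, and let $P\subset G$ be a box with sides at most one such that $\mathbb E\|u\|_{C^2(P)}\le\Lambda$. Let $F$ be a face, and let $S\subset P\cap F$ be a compact set on which $\operatorname{Cov}(J_Fu)\ge\lambda I$, where $\lambda>0$. Then*
$$\mathbb P\Big\{\min_S|J_Fu|\le\eta\Big\}\le C(d,\lambda,\Lambda)\,\eta\qquad\text{for all }\eta>0.$$

PROOF. We may assume $\eta\le1$. Choose an $\eta$-net in $S$ with at most $C\eta^{-k}$ points. On the event in question, some point $y$ of the net satisfies $|J_Fu(y)|\le C\eta(1+\|u\|_{C^2(P)})$. By Lemmas 5.1 and 5.2, this has probability at most $C\eta^{k+1}$ for each $y$. $\square$
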